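# Gyárfás–Sumner sets of signed graphs cannot be classified

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite set of signed graphs is a GS (Gyárfás–Sumner) set if excluding its members as induced subgraphs, up to switching, bounds the balanced chromatic number. Aubian, Ibiapina, Kuffner, Naserasr, Pujol, Robin and Zhou posed the problem of describing these sets and began with those of order 2. We show that no effective description exists, even for sets of bounded order and signed graphs of independence number at most 2. We define signed graphs $\widehat H_n$, each a complete graph minus two edges whose negative edges form a Hamiltonian path. For every $\Sigma^0_2$ set $S$, we find one finite set $\mathcal F$ such that $\mathcal F\cup\{\widehat H_n\}$ is a GS set exactly when $n\in S$. Hence recognizing GS sets of some fixed bounded order is $\Sigma^0_2$-complete, and no enumerable list of obstructions characterizes them. We also prove that minimal GS sets can be arbitrarily large.

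## 1 Introduction

Which induced subgraphs must appear in a graph of large chromatic number? The first constraint on an answer comes from Erdős's graphs of large girth and large chromatic number [9]. We will need the bounded-degree version, due to Bollobás [4].

**Theorem 1.** *For every $c$ there is a $\Delta$ such that, for every $g$, some graph of maximum degree at most $\Delta$ has chromatic number at least $c$ and girth greater than $g$.*

A finite set of graphs whose exclusion bounds the chromatic number must therefore include a forest. It must also include a complete graph. Gyárfás [10] and Sumner [14] proposed that nothing more is needed.

**Gyárfás–Sumner conjecture.** *For every forest $F$ and every $t$, graphs with no induced $F$ and no $K_t$ have bounded chromatic number.*

This statement decides the question for all finite sets at once, by a test against two classes of graphs. Aubian et al. [2] raised the same question for signed graphs. We show that there no such test exists, even one using infinitely many classes.

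### 1.1 Definitions and notation

All graphs are finite and simple. A *signed graph* $\widehat G=(G,\sigma)$ is a graph with a sign on each edge. Its negative edges form the spanning subgraph $\widehat G^-$. *Switching* a vertex set $Z$ reverses the signs of the edges with exactly one end in $Z$.

A vertex set is *balanced* if every cycle in it has an even number of negative edges. The *balanced chromatic number* $\chi_b(\widehat G)$ is the least number of balanced sets covering $V(G)$. It is invariant under switching, and satisfies the following ([15], see also [2]).

**Lemma 2.** $\chi_b(\widehat G)\le\chi(\widehat G^-)\le2\chi_b(\widehat G)$.

We say that $\widehat G$ *contains* $\widehat H$ if an induced subgraph of $\widehat G$ is isomorphic to a switching of $\widehat H$. The signed graphs containing no member of $\mathcal F$ form the class $\mathrm{Forb}_{ind}(\mathcal F)$.

**Definition 3.** A finite set $\mathcal F$ is a *GS set* if $\chi_b$ is bounded on $\mathrm{Forb}_{ind}(\mathcal F)$. Its *order* is $|\mathcal F|$. It is *minimal* if no proper subset is a GS set.

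We write $(K_t,-)$ for the all-negative complete graph and $sK_1$ for the edgeless graph on $s$ vertices. A *gap* is a pair of distinct non-adjacent vertices. An *exact copy* of a vertex set in another signed graph is an injective map preserving positive edges, negative edges and gaps, with no switching allowed.

Throughout, **paths, walks, degrees and distances in $\widehat G$ are taken in $\widehat G^-$, and walks never backtrack**: a walk $x_0x_1\dots$ has $x_{i+1}\ne x_{i-1}$. Length counts edges.

A set of integers is $\Sigma^0_2$ if it has the form $\{n:\exists a\,\forall b\ P(n,a,b)\}$ with $P$ decidable. It is $\Pi^0_2$ if its complement is $\Sigma^0_2$. There are $\Sigma^0_2$-complete sets, and they are not $\Pi^0_2$ [13]. In particular, neither they nor their complements are recursively enumerable.

Problems parallel to ours have been studied for tournaments [3], cochromatic number [7] and digraphs [1]. Other properties of hereditary classes were proved undecidable by Braunfeld [5] and by Carter and Trotignon [6], who encode a tiling in the edges between two paths. Our computation is instead stored in the distances along one walk. Running a machine inside a set of integers under additive constraints is an idea from Presburger arithmetic with a unary predicate [8, 11, 12]. Fixing a signature by means of a common neighbor comes from [2], and Lemma 7 refines it.

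## 2 Signed Gyárfás–Sumner sets

Three obstructions are identified in [2]. Up to switching, every GS set includes a negative clique, a forest, and a signed complete graph whose negative edges form a forest. That paper studies order 2, announces work on the next order, and asks whether minimal GS sets can be larger still. Our main theorem shows that a classification by increasing order must break down at a finite stage.

For $n\ge2$ let $\ell_n=2\cdot4^n+1$. The signed graph $\widehat H_n$ has vertices $0,1,\dots,\ell_n$. Consecutive integers are joined by negative edges, the pairs $\{0,3\}$ and $\{\ell_n-3,\ell_n\}$ are gaps, and all other pairs are positive edges.

**Theorem 4.** *For every $\Sigma^0_2$ set $S\subseteq\{2,3,\dots\}$ there is a finite set $\mathcal F$ of signed graphs, including $3K_1$ and $(K_5,-)$, such that for every $n\ge2$,*
$$\mathcal F\cup\{\widehat H_n\}\text{ is a GS set}\iff n\in S.$$

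**Corollary 5.** *There is an integer $p$ for which the following hold among sets of order at most $p$ that include $3K_1$ and $(K_5,-)$.*

1. *Recognizing GS sets is $\Sigma^0_2$-complete.*
2. *There are no uniformly recursively enumerable classes $\mathcal C_1,\mathcal C_2,\dots$ of signed graphs such that the GS sets are exactly the sets meeting every $\mathcal C_i$.*
3. *No computable function of a set $\mathcal F$ bounds $\chi_b$ on $\mathrm{Forb}_{ind}(\mathcal F)$ for all GS sets $\mathcal F$.*

*Proof.* A set is a GS set when there is a $c$ such that every signed graph contains one of its members or has $\chi_b\le c$. This is a $\Sigma^0_2$ condition. Applying Theorem 4 to a $\Sigma^0_2$-complete $S$ gives (1), with $p=|\mathcal F|+1$. Classes as in (2), or a function as in (3), would make the condition $\Pi^0_2$. ∎

We also answer the question about large minimal sets.

**Theorem 6.** *There are minimal GS sets of arbitrarily large order.*

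Table 1 shows why $3K_1$ and $(K_5,-)$ mark the natural threshold.

| The set includes | $(K_t,-)$ with $t\le4$ | $(K_t,-)$ with $t\ge5$ |
|---|---|---|
| $2K_1$ | always GS [2] | decidable, given the Gyárfás–Sumner conjecture |
| $3K_1$ | always GS [2] | **$\Sigma^0_2$-complete** |

*Table 1: Recognizing GS sets.*

For the upper right entry, apply the conjecture to $\widehat G^-$. It shows that such a set is a GS set exactly when it includes, up to switching, a signed complete graph whose negative edges form a forest. The conjecture is not used elsewhere.

To prove Theorem 4, we construct signed graphs, called models, whose gaps record a finite run of a Turing machine. The set $\mathcal F$ consists of the small signed graphs that no model contains. In any member of $\mathrm{Forb}_{ind}(\mathcal F)$ with large $\chi_b$, a sequence of symbols can then be read along a walk. It ends because the graph is finite, and it is long because the degrees are large. If $\widehat H_n$ is absent, it describes a run on input $n$ that ends in a prescribed way. Such runs have bounded length exactly when $n\in S$.

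## 3 Fixed signatures and minimal GS sets

Let $\mathcal M$ be a class of signed graphs, none containing $3K_1$, whose negative subgraphs have girth at least 5. For $m\ge1$, let $\mathcal F(\mathcal M,m)$ consist of the signed graphs on at most $2m+3$ vertices contained in no member of $\mathcal M$. Up to isomorphism this set is finite. It includes $3K_1$. It also includes $(K_5,-)$, because every switching of $(K_5,-)$ has a triangle of negative edges.

A signed graph is *$m$-locally in $\mathcal M$* if every set of at most $m$ of its vertices has an exact copy in some member of $\mathcal M$.

**Lemma 7.** *Let $\widehat G\in\mathrm{Forb}_{ind}(\mathcal F(\mathcal M,m))$ with $\chi_b(\widehat G)\ge64(D+m+1)+21$. Then some induced subgraph of $\widehat G$ is $m$-locally in $\mathcal M$ and has negative subgraph of minimum degree at least $D$.*

*Proof.* Any nonempty vertex set $Y$ is covered by a maximal independent subset, of size at most two, and the positive and negative neighborhoods of its members. So some $v\in Y$ is joined by edges of a single sign to a set $Y'\subseteq Y\setminus\{v\}$ with $\chi_b(Y')\ge(\chi_b(Y)-1)/4$.

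Applying this three times gives vertices $v_1,v_2,v_3$ and a set $X$ with $\chi_b(X)\ge D+m+1$, such that each $v_i$ is joined to all of $X$ with a single sign. Switch some of the $v_i$ to make all these edges positive.

Call a subset of $X$ *faulty* if it has at most $m$ vertices and no exact copy in a member of $\mathcal M$. Suppose that $X_1,X_2$ are disjoint faulty sets. After switching some subset $Z$, the set $X_1\cup X_2\cup\{v_1,v_2,v_3\}$ has an exact copy in a member of $\mathcal M$. Replacing $Z$ by its complement if necessary, two of the $v_i$ lie outside $Z$.

Every vertex of $Z\cap(X_1\cup X_2)$ becomes a negative neighbor of both of them. The copy has no 4-cycle of negative edges, so there is at most one such vertex. Thus $X_1$ or $X_2$ avoids $Z$ and has an exact copy, a contradiction.

Deleting one faulty set, if there is any, therefore destroys them all. What remains has $\chi_b\ge D+1$. By Lemma 2 its negative subgraph has chromatic number at least $D+1$, and hence an induced subgraph of minimum degree at least $D$. ∎

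**Lemma 8.** *Let $\widehat H$ have $N\ge20$ vertices, each in at most two gaps, and let $\widehat H^-$ be a Hamiltonian path. If a member of $\mathcal M$ contains $\widehat H$, then it has an exact copy of $\widehat H$.*

*Proof.* It suffices to show that switching a set $Z$ with $1\le|Z|\le N/2$ creates a 3-cycle or a 4-cycle of negative edges. Each vertex is positively adjacent to all but at most four others.

If $|Z|\ge2$, two vertices of $Z$ have at least $N/2-8\ge2$ common positive neighbors outside $Z$. This gives the 4-cycle. If $Z=\{z\}$, the positive neighbors of $z$ number at least 15 and form at most six subpaths of $\widehat H^-$. Two of them are consecutive, which gives the 3-cycle. ∎

*Proof of Theorem 6.* Fix $r\ge1$ and put $N=2r+20$. For $d\in\{3,5,\dots,2r+1\}$ and a graph $R$, define the signed graph $R_d$ on $V(R)$ as follows. The edges of $R$ are negative, the pairs at distance $d$ in $R$ are gaps, and all other pairs are positive edges.

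Let $\mathcal M_d$ consist of all $R_d$ with $R$ of girth greater than $3N$. Three pairwise non-adjacent vertices of $R_d$ would give an odd cycle of length at most $3d$ in $R$. So the lemmas apply to $\mathcal M=\bigcup_d\mathcal M_d$. Let $\widehat J_d=(P_N)_d$, where $P_N$ is the path on $N$ vertices, and put
$$\mathcal F=\mathcal F(\mathcal M,N)\cup\{\widehat J_3,\widehat J_5,\dots,\widehat J_{2r+1}\}.$$

By Lemma 7, a member of $\mathrm{Forb}_{ind}(\mathcal F(\mathcal M,N))$ with large $\chi_b$ has a path on $N$ vertices with an exact copy in a member of some $\mathcal M_d$. The copy is a shortest path, so it induces $\widehat J_d$. Hence $\mathcal F$ is a GS set.

Each $\mathcal M_d$ has unbounded $\chi_b$, by Theorem 1 and Lemma 2. By Lemma 8, the only member of $\mathcal F$ that a member of $\mathcal M_d$ can contain is $\widehat J_d$. So every GS subset of $\mathcal F$, and in particular a minimal one, includes all $r$ signed graphs $\widehat J_d$. ∎

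## 4 Signed graphs of unbounded balanced chromatic number

From now on, fix $S=\{n:\exists a\,\forall b\ P(n,a,b)\}$ as in Theorem 4.

### 4.1 Records of a computation

Consider the following algorithm on input $n$. For $a=0,1,\dots$ in turn, it searches for a $b$ such that $P(n,a,b)$ fails. On finding one, it emits a signal and moves to the next $a$. It never halts, and it emits finitely many signals exactly when $n\in S$.

Implement it by a deterministic one-tape Turing machine with cells $0,1,2,\dots$. The *content* of a cell is its tape symbol, together with the state if the head is there. Let $C_n(i,j)$ be the content of cell $j$ at time $i$ on input $n\ge2$. We arrange the following.

- Cell 0 always has content $\#$.
- At time 0 the head is on cell 1 in the initial state, cell $n$ holds a flag, and all other cells from 1 onward are blank.
- A special content $*$ appears in cell 1 once per signal, and at no other time.

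There is a function $\varphi$, independent of $n$, such that
$$C_n(i+1,j)=\varphi\big(C_n(i,j-1),\,C_n(i,j),\,C_n(i,j+1)\big)\qquad(j\ge1).\tag{1}$$

**Definition 9.** Let $T\ge n\ge2$ with $C_n(T,1)=*$. The *record* $\tau=\tau_{n,T}$ is a sequence of length $|\tau|=4^{T+2}$. Its symbol $\tau(y)$, for $1\le y\le|\tau|$, lists:

- the *clock* of $y$, namely the pair $(\min(y,10),\ y\bmod6)$;
- the *type* of $y$, namely whether $y$ has the form $4^i$, the form $2\cdot4^j$, or neither;
- the content $C_n(i,j)$, if $y=4^i+2\cdot4^j$;
- whether $y=|\tau|$, in which case the symbol is called *last*;
- whether $y=\ell_n$, in which case the symbol is called *marked*.

A representation $y=4^i+2\cdot4^j$ is unique when it exists. The marked position $\ell_n$ holds the content $C_n(0,n)$, which is the input flag.

Let $A$ be the finite set of symbols occurring in records. Choose an injective map $\kappa:A\to\{2,3,\dots\}$ such that $\kappa(s)\equiv y\pmod2$ whenever $s$ occurs at position $y$. This is possible because the clock determines the parity. Let $\kappa^*\ge2$ be an upper bound for $\kappa$.

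### 4.2 Models

For $a\ge1$ let $\beta_a$ be the binary word $01^a0$. For a record $\tau=\tau_{n,T}$, let $\Lambda_\tau$ consist of the following binary words:

- **(i)** $1^j$ with $j$ odd;
- **(ii)** $\beta_a\,w\,\beta_1$ and $\beta_1\,w\,\beta_a$, where $1\le y\le|\tau|$, $a=\kappa(\tau(y))$, and $w$ is any word of length $y+2$;
- **(iii)** all words of length $\ell_n-2$ that begin with $10$ and end with $01$.

This set is closed under reversal, and all its words have odd length. Its only word of length one is $1$. Words of kind (ii) begin with $01$ and end with $10$.

**Definition 10.** Put $L=|\tau|+\kappa^*+9$. Let $R$ be a graph of girth greater than $20L$, with a proper edge-coloring by the numbers $1,\dots,|\tau|-1$.

The *color word* of a path has one letter for every three consecutive edges. The letter is 1 if their colors are monotone, and 0 otherwise.

The corresponding *model of $\tau$* is the following signed graph on $V(R)$. The edges of $R$ are negative. Two vertices form a gap if they are joined by a path whose color word is in $\Lambda_\tau$. All other pairs are positive edges.

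A path whose color word has only 1s has monotone colors, so its length is less than $|\tau|$. It follows that every path with color word in $\Lambda_\tau$ has odd length between 3 and $L$. By the girth condition, no gap is an edge of $R$, so the model is well defined.

In any signed graph, define the *word* of a walk $x_0x_1\dots x_\ell$ to be $w_1\dots w_{\ell-2}$, where $w_i=1$ if $x_{i-1}x_{i+2}$ is a gap and $w_i=0$ otherwise. Exact copies preserve words.

**Lemma 11.** *A model of $\tau$ does not contain $3K_1$. Every walk in it of length at most $10L$ is the unique shortest path between its ends, and its word equals its color word. Its ends form a gap if and only if this word is in $\Lambda_\tau$.*

*Proof.* Three pairwise non-adjacent vertices would give an odd cycle of length at most $3L$ in $R$. Two distinct walks of length at most $10L$ with the same ends would give a cycle of length at most $20L$. So such a walk is the unique shortest path between its ends, and these form a gap exactly when its color word is in $\Lambda_\tau$. Applied to walks of length three, this shows that words and color words agree. ∎

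Let $\mathcal M$ be the class of all models of all records. Define
$$m=30\big(1+3(|A|+1)(\kappa^*+4)\big),\qquad\mathcal F=\mathcal F(\mathcal M,m).$$
This is the set required by Theorem 4. It does not depend on $n$.

**Proposition 12.** *If $n\notin S$, then $\mathcal F\cup\{\widehat H_n\}$ is not a GS set.*

*Proof.* Given $c$, let $\Delta$ be provided by Theorem 1 for chromatic number $2c$. There are infinitely many signals on input $n$, so some record $\tau=\tau_{n,T}$ has $|\tau|>2\Delta$. Choose $R$ with maximum degree at most $\Delta$, chromatic number at least $2c$ and girth greater than $20L$. Color its edges properly with $2\Delta-1$ colors. The resulting model of $\tau$ has $\chi_b\ge c$ and contains no member of $\mathcal F$.

If it contained $\widehat H_n$, it would have an exact copy of $\widehat H_n$ by Lemma 8. The negative path of this copy has word $10^{\ell_n-4}1$, which is of kind (iii). Its ends would therefore form a gap, whereas they are adjacent in $\widehat H_n$. ∎

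### 4.3 Reading a symbol

The next definition recovers a symbol of the record from a bounded number of vertices.

**Definition 13.** An *antenna* at a vertex $v$ consists, for each $a\in\{1\}\cup\kappa(A)$, of three walks that start at $v$, have word $\beta_a$, and have distinct first edges. These are its *$a$-arms*, and their final vertices are their *tips*.

Given antennas at $u$ and $v$, the ordered pair $(u,v)$ *shows* $s\in A$ if there are two $\kappa(s)$-arms at $u$ and two 1-arms at $v$ such that each of the first two tips forms a gap with each of the other two.

An antenna has at most $m/30$ vertices. A pair shows the same symbols as its image under an exact copy of the two antennas.

**Lemma 14.** *In a model of $\tau$, let $u,v$ have antennas and put $y=\operatorname{dist}(u,v)$. Then $(u,v)$ shows $s$ if and only if $1\le y\le|\tau|$ and $\tau(y)=s$.*

*Proof.* Put $a=\kappa(s)$. Suppose that $1\le y\le|\tau|$ and $\tau(y)=s$. At least two $a$-arms at $u$, and at least two 1-arms at $v$, do not start along the shortest $u$–$v$ path. Joining one of each through that path gives a walk with word $\beta_aw\beta_1$, where $|w|=y+2$. Its ends form a gap, so $(u,v)$ shows $s$.

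Conversely, suppose that $(u,v)$ shows $s$. Gaps join vertices at distance at most $L$, so $y\le2L$. From the two witnessing arms at each end, choose one that does not start along the shortest $u$–$v$ path. If $y=0$, choose two with different first edges instead.

We obtain a walk of length at most $3L$, with word $\beta_aw\beta_1$ and $|w|=y+2$. By Lemma 11 this word is in $\Lambda_\tau$, and it must be of kind (ii). Its beginning determines $a$, and its length then determines $y$. Hence $1\le y\le|\tau|$ and $\kappa(\tau(y))=a$. ∎

## 5 Excluding $\widehat H_n$

We now prove the other direction of Theorem 4. In Lemmas 15–19, $\widehat G$ is a finite signed graph that is $m$-locally in $\mathcal M$.

### 5.1 Reading along a walk

**Lemma 15.** *For every binary word $w$ there is a $D$ with the following property. If $\widehat G^-$ has minimum degree at least $D$, then $\widehat G$ has an infinite walk whose word begins with $w$ and all of whose vertices have antennas.*

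*Proof.* Put $h=\kappa^*+4$, $t=h+|w|$ and $D=4t+2$. Let $E_0$ be the set of negative edges.

Say that an edge $bc\in E_i$ is *stuck at $c$* if $b$ has a negative neighbor $a\ne c$ such that the walks $abcd$ with $cd\in E_i$ do not realize both words 0 and 1. Obtain $E_{i+1}$ from $E_i$ by deleting every edge that is stuck at one of its ends.

At most two edges are stuck at a given vertex $c$. Otherwise take three such edges $b_jc$, with witnesses $a_j$, and copy these at most seven vertices into a model. We may assume that the color of $b_2c$ lies between those of $b_1c$ and $b_3c$. Then exactly one of $a_2b_2cb_1$ and $a_2b_2cb_3$ is monotone. This contradicts the choice of $a_2$.

Thus $|E_t|\ge(D/2-2t)|V(G)|=|V(G)|$, and $E_t$ contains a cycle. The construction also has two consequences.

- A walk of length at least two whose last edge is in $E_{i+1}$ extends by an edge of $E_i$, with either prescribed letter.
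- Each end of an edge of $E_{i+1}$ is incident with at least three edges of $E_i$.

A vertex incident with $E_h$ therefore has three edges in $E_{h-1}$. Each continues by an edge of $E_{h-2}$, and then by any $\kappa^*+2$ prescribed letters. So the vertex has an antenna.

Finally, take the infinite walk around a cycle of $E_t$. Extend it backward by $|w|$ edges of $E_h$, prescribing the letters of $w$ from last to first. ∎

Fix an infinite walk $x_0x_1\dots$ in $\widehat G$, and one antenna at each vertex that it visits.

**Lemma 16.** *There are an integer $k\ge1$ and symbols $\rho(1),\dots,\rho(k)\in A$ with the following properties.*

*(a) The symbol $\rho(y)$ has the clock of $y$, and it is last if and only if $y=k$.*

*(b) Let $I$ be a set of at most ten indices whose consecutive differences are at most $k$. Then $\{x_i:i\in I\}$ has an exact copy $x\mapsto x'$ in a model of some record $\tau$, such that the vertices $x_i'$ are distinct and lie, in the order of their indices, on a shortest path of length at most $9|\tau|$. Moreover,*
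$$\tau\big(\operatorname{dist}(x_i',x_{i+y}')\big)=\rho(y)\qquad\text{whenever }i,\,i+y\in I\text{ and }1\le y\le k.$$

*Proof.* Say that $j\ge1$ is *reached* if there are symbols $\rho(1),\dots,\rho(j)$ such that each $\rho(y)$ has the clock of $y$ and is shown by every pair $(x_i,x_{i+y})$, and none of $\rho(1),\dots,\rho(j-1)$ is last.

**Claim.** *If $j$ is reached, then (b) holds with $j$ in place of $k$, and the copy extends to the antennas of the vertices $x_i$, $i\in I$.*

*Proof of the claim.* Copy into one model the antennas of $x_i$, of $x_{i+1}$, and of $x_{i-1}$ if it exists, for all $i\in I$. This involves at most $m$ vertices. Lemma 14 gives the displayed equality.

Let $i$ and $i+y$ be consecutive in $I$, and let $Q$ be the shortest path from $x_i'$ to $x_{i+y}'$. Its length $y'$ is between 1 and $|\tau|$, and the clock gives $y'\equiv y\pmod6$. Likewise, $\operatorname{dist}(x_{i+1}',x_{i+y}')\equiv y-1\pmod6$; this is trivial if $y=1$.

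Now $x_{i+1}'$ is a negative neighbor of $x_i'$. Its distance to $x_{i+y}'$ is $y'-1$ if it lies on $Q$, and $y'+1$ otherwise. So it lies on $Q$. In the same way, $x_{i+y-1}'$ lies on $Q$.

Since $x_{i-1}'\ne x_{i+1}'$, the successive paths $Q$ concatenate without backtracking. The result has length at most $9|\tau|$, and Lemma 11 makes it a shortest path. ◇

To see that 1 is reached, copy the antennas of $x_i,x_{i+1},x_{i+2}$ into a model. By Lemma 14, the pairs $(x_i,x_{i+1})$ and $(x_{i+1},x_{i+2})$ each show exactly one symbol. It is the same symbol, and it has the clock of 1.

Suppose that $j$ is reached and $\rho(j)$ is not last. For any $i$, apply the claim to $\{i,\ i+1,\ i+j+1,\ i+j+2\}$. The images have consecutive distances $1,j',1$, where $\tau(j')=\rho(j)$ and hence $j'<|\tau|$.

So both $(x_i,x_{i+j+1})$ and $(x_{i+1},x_{i+j+2})$ show $\tau(j'+1)$ and no other symbol. This symbol is therefore independent of $i$. It has the clock of $j+1$, because $j'$ and $j$ have the same clock. Thus $j+1$ is reached.

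As $\widehat G$ is finite, $x_i=x_{i+y}$ for some $i$ and some $y\ge1$. Copying the antenna of $x_i$ and using Lemma 14, we see that this pair shows no symbol. So the process stops at some $k$ with $\rho(k)$ last. ∎

### 5.2 Recovering the computation

Let $k$ and $\rho$ be given by Lemma 16.

**Lemma 17.** *We have $k=4^{T+2}$ for some $T\ge0$. If $n\ge2$, $\ell_n\le k$ and $\rho(\ell_n)$ is marked, then $C_n(T,1)=*$.*

*Proof.* Consider at most ten integers whose consecutive differences are at most $k$. After a translation, Lemma 16(b) gives a record $\tau$ and an increasing map $y\mapsto y'$ such that
$$\tau(z'-y')=\rho(z-y)\qquad\text{whenever }0<z-y\le k.$$
We call this *transferring* the integers, and normalize it so that $0'=0$. By the clock, differences at most 9 are preserved, and differences between 10 and $k$ remain at least 10. Since $\rho(k)$ is last, its clock also shows that $k\ge10$.

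**Claim 1.** *For every $2^e\le k$, the symbol $\rho(2^e)$ has the type of $2^e$.*

For $e\le3$ this follows from the clock. Suppose that it holds for $e$ and $e+1$. We use the following observation.

> **(D)** Three integers equally spaced by $2^e$ transfer to three integers equally spaced by some $2^{e'}$ with $e'\equiv e\pmod 2$.

Indeed, all three new differences are powers of two, and two powers of two whose sum is a power of two are equal.

If $2^{e+2}\le k$, transfer $0,\ 2^e,\ 2\cdot2^e,\ 3\cdot2^e,\ 4\cdot2^e$. By (D) the images are equally spaced, so $\rho(2^{e+2})=\tau(2^{e'+2})$ has the required type. ◇

From now on, (D) is available whenever $2^{e+1}\le k$.

**Claim 2.** *The integer $k$ is a power of 4.*

Suppose that $2^{e+1}<k<2^{e+2}$. Transfer the same five integers together with $k$. By (D) and monotonicity, $2^{e'+1}<k'<2^{e'+2}$. But $\rho(k)$ is last, so $k'=|\tau|$ is a power of two, a contradiction. Hence $k$ is a power of two. Last symbols have the type of a power of 4, so Claim 1 finishes the proof. ◇

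Write $k=4^{T+2}$, and suppose that $\rho(\ell_n)$ is marked. No other position $y$ is marked in $\rho$: otherwise transferring $0,y,\ell_n$ would give a record with two marked positions.

For $0\le i,j\le T+1$, transfer $-4^i,\ 0,\ 2\cdot4^j$. By Claim 1 the images have the form $-4^{i'},\ 0,\ 2\cdot4^{j'}$. So the symbol $\rho(4^i+2\cdot4^j)$ lists a content, which we call $B(i,j)$. It equals $C_{n'}(i',j')$, where $n'$ is the input of the record obtained.

**Claim 3.** *If $i+j\le T+1$, then $B(i,j)=C_n(i,j)$.*

In the transfer just described, the clock gives $i'=0$ when $i=0$, gives $j'=j$ when $j\le1$, and gives $j'\ge2$ when $j\ge2$. Thus $B(i,0)=\#$ and $B(0,1)=C_n(0,1)$. For $j\ge2$, the content $B(0,j)$ is the flag if $\rho(1+2\cdot4^j)$ is marked, and blank otherwise. Hence $B(0,j)=C_n(0,j)$.

Now let $0\le i\le T$ and $1\le j\le T$. Transfer the nine integers
$$-4^{i+1},\ \ -2\cdot4^i,\ \ -4^i,\ \ 0,\ \ 2\cdot4^{j-1},\ \ 4^j,\ \ 2\cdot4^j,\ \ 4^{j+1},\ \ 2\cdot4^{j+1}.$$
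Apply (D) to the triples $\{0,z,2z\}$ in this list. The images form a list of the same shape, with some $i'\ge0$ and $j'\ge1$. Equation (1) for the resulting record gives
$$B(i+1,j)=\varphi\big(B(i,j-1),\,B(i,j),\,B(i,j+1)\big).$$
The claim follows by induction on $i$. ◇

Finally, transfer
$$-16\cdot4^T,\ \ -8\cdot4^T,\ \ -4\cdot4^T,\ \ -2\cdot4^T,\ \ -4^T,\ \ 0,\ \ 8.$$
By (D) and the clock, the images have the same shape, with some $T'$ in place of $T$. Since $\rho(16\cdot4^T)$ is last, the record has length $4^{T'+2}$. It is therefore $\tau_{n',T'}$ for some $n'$, and $B(T,1)=C_{n'}(T',1)=*$. Claim 3 gives $C_n(T,1)=*$. ∎

### 5.3 Finding $\widehat H_n$

Two lemmas remain. The first forces $k$ to be large, and the second identifies the marked position.

**Lemma 18.** *If the word of the walk begins with $1^N$, then $k>N$.*

*Proof.* Suppose that $k\le N$. Let $y$ be the largest odd integer with $3\le y\le k-1$ such that $x_0x_y$ is a gap. It exists because $x_0x_3$ is a gap.

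Apply Lemma 16(b) to 0 and the positive integers among $y-4,\dots,y+2$. Consecutive indices have adjacent images. The word of the shortest path from $x_0'$ to $x_y'$ is in $\Lambda_\tau$, and it either equals 1 or ends with $11$. So it is $1^j$ with $j$ odd.

The path from $x_0'$ to $x_{y+2}'$ then has word $1^{j+2}$, so $x_0x_{y+2}$ is a gap. Since $k$ is even, the maximality of $y$ forces $y=k-1$.

As $\rho(k)$ is last, the path from $x_0'$ to $x_k'$ has length $|\tau|$. Its word has only 1s, which is impossible with $|\tau|-1$ edge colors. ∎

**Lemma 19.** *Let $n\ge2$ and $\ell=\ell_n\le k$. Suppose that $x_i\dots x_{i+\ell}$ has word $10^{\ell-4}1$ and that $\rho(\ell)$ is not marked. Then these vertices induce $\widehat H_n$.*

*Proof.* Let $i\le r<s\le i+\ell$. Apply Lemma 16(b) to the first five and the last five indices in $[r,s]$, or to all of them if there are fewer than ten. Let $Q$ be the shortest path from $x_r'$ to $x_s'$.

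The vertices $x_r,x_s$ are distinct, and they are joined by a negative edge exactly when $s-r=1$. If $s-r=2$, the word of $Q$ is empty, so they are positively adjacent. If $s-r=3$, they form a gap exactly when $r=i$ or $s=i+\ell$.

Suppose that $s-r\ge4$. The words of $Q$ and of $x_r\dots x_s$ have the same first two letters and the same last two letters. There are four cases for the latter word.

- It is $0^j$ with $j\ge2$. No word of $\Lambda_\tau$ begins with $00$.
- It is $10^j$ with $j\ge1$. No word of $\Lambda_\tau$ begins with 1 and ends with 0.
- It is $0^j1$ with $j\ge1$. No word of $\Lambda_\tau$ begins with 0 and ends with 1.
- It is $10^{\ell-4}1$. The word of $Q$ could then only be of kind (iii). But the symbol of $\tau$ at the length of $Q$ is $\rho(\ell)$, which is not marked.

In every case the word of $Q$ is outside $\Lambda_\tau$, so $x_rx_s$ is a positive edge. ∎

**Proposition 20.** *If $n\in S$, then $\mathcal F\cup\{\widehat H_n\}$ is a GS set.*

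*Proof.* Only finitely many $T$ satisfy $C_n(T,1)=*$. Choose $N\ge\ell_n$ such that $N\ge4^{T+2}$ for all of them. Let $D$ be given by Lemma 15 for the word obtained by concatenating $1^N$ and $10^{\ell_n-4}1$.

Suppose that some member of $\mathrm{Forb}_{ind}(\mathcal F\cup\{\widehat H_n\})$ has $\chi_b\ge64(D+m+1)+21$. By Lemmas 7 and 15, it has an induced subgraph $\widehat G$ that is $m$-locally in $\mathcal M$ and has an infinite walk, with antennas, whose word begins with the chosen word. Take $k$ and $\rho$ from Lemma 16.

Lemma 18 gives $k>N\ge\ell_n$. Since $\widehat G$ does not contain $\widehat H_n$, Lemma 19 shows that $\rho(\ell_n)$ is marked. By Lemma 17, $k=4^{T+2}$ for some $T$ with $C_n(T,1)=*$. Hence $k\le N$, a contradiction. ∎

Propositions 12 and 20 prove Theorem 4.

## 6 Conclusion

Minimal GS sets of signed graphs have unbounded order, and from some order onward they admit no effective classification. This happens as soon as one passes from signed complete graphs to independence number 2.

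The order $p$ obtained in Corollary 5 is very large, and the argument says nothing about small orders.

**Question 21.** What is the least $p$ for which recognizing GS sets of order at most $p$ is undecidable?

The models also rely on negative triangles, so a classification may still exist when these are excluded.

**Question 22.** Is a finite set that includes $(K_3,-)$ a GS set whenever it includes a forest and a balanced signed graph whose underlying graph is the line graph of a forest?

Both conditions are necessary, by Theorem 1 and the signed line graphs of [2]. A positive answer would extend the theorem of [2] on $(K_3,-)$ and linear forests. It would also imply the triangle-free case of the Gyárfás–Sumner conjecture.
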